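\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the critical two-point estimate\\ for hierarchical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's theorem that long-range percolation on the $d$-dimensional hierarchical lattice, with a kernel of order $\|x-y\|^{-d-\alpha}$ and $0<\alpha<d$, satisfies
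\[
\P_{\beta_c}(x\leftrightarrow y)\asymp\|x-y\|^{-d+\alpha}.
\]
The original proof rests on a renormalization analysis of the largest cluster in a ball and on the universal tightness theorem. We replace both by the fact that any four vertices of a cluster can be paired by edge-disjoint paths. The argument gives explicit constants, and gives pointwise bounds without assuming that the kernel is radially symmetric.
\end{abstract}

\section{Introduction}

This paper concerns the decay of connection probabilities in critical long-range percolation on the hierarchical lattice. Hierarchical models, which go back to Dyson \cite{Dyson}, replace $\Z^d$ by a space built from nested blocks, so that one can add the interactions one scale at a time. For percolation, Koval, Meester and Trapman \cite{KMT} and Dawson and Gorostiza \cite{DG} determined when there is a phase transition, and the transition was shown to be continuous in \cite{KMT}. Hutchcroft \cite{H} then found the order of the critical two-point function. His theorem is the starting point for the computation of critical cluster volumes in \cite{Hvol}, and parts of its proof were carried over to $\Z^d$ in \cite{Hsharp,BB}. Our aim is to prove the theorem by a shorter and more elementary argument.

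\subsection{The model}

Fix integers $d\geq1$ and $L\geq2$. The \textbf{hierarchical lattice} is the group $\bbH^d_L=\bigoplus_{i\geq1}(\Z/L\Z)^d$. For $n\geq0$, let $\Lambda_n$ be the subgroup of elements whose coordinates vanish after the $n$th, so that $\Lambda_0=\{0\}$ and $|\Lambda_n|=L^{dn}$. We put $\|0\|=0$, and $\|x\|=L^n$ for $x\in\Lambda_n\setminus\Lambda_{n-1}$. Then $\|x-y\|$ is an ultrametric whose balls are the cosets of the groups $\Lambda_n$.

Throughout the paper, $J:\bbH^d_L\to[0,\infty)$ is a function such that
\begin{equation}\label{eq:J}
J(x)=J(-x)\qquad\text{and}\qquad c\|x\|^{-d-\alpha}\leq J(x)\leq C\|x\|^{-d-\alpha}\qquad\text{for all }x\neq0,
\end{equation}
where $0<\alpha<d$ and $0<c\leq C<\infty$. Such a function is automatically summable. Under the measure $\P_\beta$, where $\beta\geq0$, the pairs $\{x,y\}$ of distinct vertices are independently declared to be \textbf{open} edges, with probabilities $1-e^{-\beta J(x-y)}$. We write $x\leftrightarrow y$ if an open path joins $x$ to $y$, and $x\xleftrightarrow{S}y$ if some such path has all its vertices in $S$. The \textbf{cluster} of the origin is $K=\{x:0\leftrightarrow x\}$, and the \textbf{critical parameter} is
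\[
\beta_c=\inf\{\beta\geq0:\P_\beta(|K|=\infty)>0\}.
\]
By translation invariance, $\P_\beta(|K|=\infty)>0$ exactly when some cluster is infinite with positive probability. The inequalities $0<\beta_c<\infty$ will come out of the proof.

\subsection{Our results}

We prove the two-point estimate in the following pointwise form.

\begin{theorem}\label{thm:main}
Let $0<\alpha<d$ and let $J$ satisfy \eqref{eq:J}. Then $0<\beta_c<\infty$, and there are positive constants $a$ and $A$, depending only on $d$, $L$, $\alpha$, $c$ and $C$, such that
\[
a\|x\|^{-d+\alpha}\leq\P_{\beta_c}\bigl(0\xleftrightarrow{\Lambda_n}x\bigr)\leq\P_{\beta_c}(0\leftrightarrow x)\leq A\|x\|^{-d+\alpha}
\]
for all $n\geq1$ and $x\in\Lambda_n\setminus\Lambda_{n-1}$.
\end{theorem}

When $J(x)$ depends only on $\|x\|$, this is \cite[Corollary 1.2]{H}. The main theorem of that paper is an averaged estimate for general $J$, which follows by summation.

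\begin{corollary}[{Hutchcroft \cite[Theorem 1.1]{H}}]\label{cor:average}
Under the same hypotheses there are positive constants $a'$ and $A'$, depending only on $d$, $L$, $\alpha$, $c$ and $C$, such that for all $n\geq1$,
\[
a'L^{-(d-\alpha)n}\leq\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n\setminus\Lambda_{n-1}}\P_{\beta_c}\bigl(0\xleftrightarrow{\Lambda_n}x\bigr)\leq\frac1{|\Lambda_n|}\sum_{x\in\Lambda_n}\P_{\beta_c}(0\leftrightarrow x)\leq A'L^{-(d-\alpha)n}.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:average} given Theorem \ref{thm:main}]
At least half of $\Lambda_n$ lies outside $\Lambda_{n-1}$, so we may take $a'=a/2$. The second sum is at most $1+A\sum_{m=1}^nL^{\alpha m}$, so we may take $A'=1+A/(1-L^{-\alpha})$.
\end{proof}

\noindent\textbf{About the proof.}
Let $K_n$ be the cluster of the origin inside $\Lambda_n$. The main difficulty is to show that $\E_{\beta_c}|K_n|=O(L^{\alpha n})$. If $\E_\beta|K_n|$ were much larger than this, then longer edges should merge clusters so quickly that the expectation would keep growing at all later scales, which is impossible below $\beta_c$. The obstacle is that the expectation might come from rare, very large clusters, which would find no comparable clusters to merge with.

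In \cite{H} this is overcome in three stages. A first renormalization argument bounds the typical size of the largest cluster in $\Lambda_n$. The universal tightness theorem of \cite{Hpower} then shows that truncating $|K_n|$ near this size changes its mean by at most a constant factor. Finally, the truncated mean is used in a second renormalization argument.

We use instead the inequality
\[
\E_\beta|K_n|^3\leq3|\Lambda_n|\bigl(\E_\beta|K_n|\bigr)^2,
\]
which holds for every $\beta$ and has a one-paragraph proof. By Cauchy--Schwarz it gives a recursive inequality involving $\E_\beta|K_n|$ \emph{alone}. Largest clusters, tail estimates and truncation are then not needed, and a single induction suffices. One further lemma, on the first exit of a path from a ball, gives both the matching lower bound on $\E_{\beta_c}|K_n|$ and the passage to infinite volume. This also removes the appeal made in \cite{H} to the Duminil-Copin--Tassion characterization of $\beta_c$.

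\medskip
\noindent\textbf{Relation to earlier work.}
Two ideas are taken directly from \cite{H}: deriving a contradiction from growth across scales, and the first-exit estimate of Lemma \ref{lem:exit}. Telescoping the reciprocals $1/\E_\beta|K_n|$ is a discrete form of the Aizenman--Newman argument for the mean-field bound on the susceptibility \cite{AN}; related differential equations in the scale are studied in \cite{Hvol,HI}.

The pairing fact behind the third-moment bound is classical in graph theory (see e.g.\ \cite{EJ}), and the four-point inequality it yields has the same form as the Lebowitz inequality for the Ising model \cite{Leb}. We claim no novelty for it. The closest precedent that we know for our use of it is in Hutchcroft's later work on $\Z^d$. A second-moment bound of the type \eqref{eq:second} is deduced in \cite[Corollary I.2.8]{HI} from Gladkov's three-point inequality \cite{Gladkov}, whose proof uses decision trees. It is presented there as an alternative to universal tightness, and is applied in \cite[Section III.3.1]{HIII} to the growth of the susceptibility with the scale when $d=3\alpha$. Our contribution is to show that a bound of this type, obtained from the ordinary BK inequality, makes the whole maximum-cluster analysis of \cite{H} unnecessary.

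\section{Proof}

For $n\geq0$ let $K_n(x)$ be the set of vertices joined to $x$ by open paths inside $x+\Lambda_n$, and let $K_n=K_n(0)$. Suppressing $\beta$ from the notation, we define the \textbf{restricted two-point function} and the \textbf{restricted susceptibility} by
\[
\tau_n(x)=\P_\beta(x\in K_n)\qquad\text{and}\qquad\chi_n=\E_\beta|K_n|=\sum_{x\in\Lambda_n}\tau_n(x).
\]
Since $\Lambda_n$ is a group, $\P_\beta(x\xleftrightarrow{\Lambda_n}y)=\tau_n(y-x)$ for $x,y\in\Lambda_n$. Each $\chi_n$ involves finitely many edges and is therefore continuous in $\beta$, and $\chi_0=1$. Since $K_n\uparrow K$, we have $\tau_n(x)\uparrow\P_\beta(0\leftrightarrow x)$ and $\chi_n\uparrow\E_\beta|K|$ as $n\to\infty$.

We use two classical results.
\begin{itemize}
\item \emph{The BK inequality} \cite{BK}. For increasing events depending on finitely many edges, the probability that they are witnessed by pairwise disjoint sets of open edges is at most the product of their probabilities.
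\item \emph{Sharpness of the phase transition} \cite{AB,DCT}. If $\beta<\beta_c$ then $\E_\beta|K|<\infty$.
\end{itemize}
Both are also used in \cite{H}. Sharpness enters only once, and the optional Section \ref{sec:nosharp} shows how to avoid it.

\subsection{Upper bounds on the restricted susceptibility}

Since $\alpha<d$, we may fix an integer $k=k(d,L,\alpha)\geq1$ with $L^{(d-\alpha)k}\geq8$. Put $B=L^{(d+\alpha)k}/c$.

\begin{prop}\label{prop:upper}
We have $\beta_c\leq B$ and $\beta_c\,\E_{\beta_c}|K_n|\leq BL^{\alpha n}$ for all $n\geq0$.
\end{prop}

The proposition will follow from the next lemma, which will also give the lower bound in Theorem \ref{thm:main}.

\begin{lemma}[Joining two clusters]\label{lem:join}
For all $\beta>0$, $m>n\geq0$ and $x\in\Lambda_m\setminus\Lambda_n$,
\[
\tau_m(x)\geq\frac14\min\Bigl\{c\beta L^{-(d+\alpha)m}\chi_n^2,\;L^{-dn}\chi_n\Bigr\}.
\]
\end{lemma}

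Its proof uses the moment bound announced in the introduction.

\begin{lemma}[The third moment]\label{lem:moment}
For all $\beta\geq0$ and $n\geq0$ we have $\E_\beta|K_n|^3\leq3L^{dn}\chi_n^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Suppose that four points, not necessarily distinct, are connected to each other inside $\Lambda_n$. Among all ways of splitting them into two pairs and joining each pair by an open walk in $\Lambda_n$, possibly of length zero, choose one of least total length. The two walks share no edge. Indeed, if both crossed $\{u,v\}$, then deleting this step from each would leave four walks starting at the four points, two ending at $u$ and two ending at $v$. Joining these at $u$ and at $v$ would give a pairing of smaller total length. The BK inequality therefore gives
\[
\P_\beta(x,y,z\in K_n)\leq\tau_n(x)\tau_n(z-y)+\tau_n(y)\tau_n(z-x)+\tau_n(z)\tau_n(y-x)
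\]
for all $x,y,z\in\Lambda_n$. When we sum over $x$, $y$ and $z$, the left side becomes $\E_\beta|K_n|^3$ and each term on the right becomes $L^{dn}\chi_n^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:join}]
The balls $\Lambda_n$ and $x+\Lambda_n$ are disjoint subsets of $\Lambda_m$, so $|K_n|$ and $|K_n(x)|$ are independent and identically distributed. Put $h=c\beta L^{-(d+\alpha)m}$ and $W=h|K_n||K_n(x)|$. Given the configuration inside each of the two balls, the edges from $K_n$ to $K_n(x)$ are independent and each is closed with probability at most $e^{-h}$. Using $e^W\geq1+W$ and then Cauchy--Schwarz, we get
\[
\tau_m(x)\geq\E_\beta\bigl[1-e^{-W}\bigr]\geq\E_\beta\left[\frac W{1+W}\right]\geq\frac{(\E_\beta W)^2}{\E_\beta[W(1+W)]}.
\]
By Cauchy--Schwarz and Lemma \ref{lem:moment},
\begin{equation}\label{eq:second}
\bigl(\E_\beta|K_n|^2\bigr)^2\leq\E_\beta|K_n|\cdot\E_\beta|K_n|^3\leq3L^{dn}\chi_n^3.
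\end{equation}
Thus $\E_\beta W=h\chi_n^2$ and $\E_\beta W^2\leq3h^2L^{dn}\chi_n^3$, and hence
\[
\tau_m(x)\geq\frac{h\chi_n^2}{1+3hL^{dn}\chi_n}\geq\frac14\min\bigl\{h\chi_n^2,\;L^{-dn}\chi_n\bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that $\beta$ and $n$ satisfy
\begin{equation}\label{eq:large}
\beta\chi_n\geq BL^{\alpha n}.
\end{equation}
Apply Lemma \ref{lem:join} with $m=n+k$. The ratio of the first term in the minimum to the second is $\beta\chi_n/(BL^{\alpha n})\geq1$, so $\tau_{n+k}(x)\geq\frac14L^{-dn}\chi_n$ for all $x\in\Lambda_{n+k}\setminus\Lambda_n$. There are at least $\frac12L^{d(n+k)}$ such points, so
\begin{equation}\label{eq:growth}
\chi_{n+k}\geq\tfrac18L^{dk}\chi_n\geq L^{\alpha k}\chi_n.
\end{equation}
In particular \eqref{eq:large} holds with $n+k$ in place of $n$. By induction $\chi_{n+jk}\geq L^{\alpha jk}\chi_n$ for all $j\geq0$. Hence $\E_\beta|K|=\infty$, and $\beta\geq\beta_c$ by sharpness.

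We have shown that $\beta\chi_n<BL^{\alpha n}$ for all $\beta<\beta_c$ and $n\geq0$. Taking $n=0$ gives $\beta_c\leq B$, and the bound at $\beta_c$ follows by continuity.
\end{proof}

\begin{remark}
The bound on the largest cluster, which is the first step in \cite{H}, is now a consequence. The squared size of the largest cluster inside $\Lambda_n$ is at most $\sum_{x\in\Lambda_n}|K_n(x)|$, whose mean at $\beta_c$ is $L^{dn}\chi_n=O(L^{(d+\alpha)n})$.
\end{remark}

\subsection{Lower bounds on the restricted susceptibility}

We turn to the matching lower bound. Put $b=(L^\alpha-1)/C$.

\begin{prop}\label{prop:lower}
We have $\beta_c\geq b$ and $\beta_c\,\E_{\beta_c}|K_n|\geq bL^{\alpha n}$ for all $n\geq0$.
\end{prop}

We deduce this from the following estimate, which appears in \cite[Section 2.3]{H} as a step towards the upper bound.

\begin{lemma}[First exit from a ball]\label{lem:exit}
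For all $\beta\geq0$, $m\geq1$ and $x\in\Lambda_m$,
\[
\tau_m(x)-\tau_{m-1}(x)\leq C\beta L^{-(d+\alpha)m}\chi_{m-1}\chi_m.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exit}]
If $x\in K_m\setminus K_{m-1}$, then a simple open path from $0$ to $x$ in $\Lambda_m$ must leave $\Lambda_{m-1}$. Let its first step out of $\Lambda_{m-1}$ go from $y$ to $z$, so that $\|z-y\|=L^m$. The part of the path before this step, the step itself, and the part after it are edge-disjoint. By the BK inequality and $1-e^{-t}\leq t$,
\[
\P_\beta(x\in K_m\setminus K_{m-1})\leq\sum_{y\in\Lambda_{m-1}}\;\sum_{z\in\Lambda_m\setminus\Lambda_{m-1}}\tau_{m-1}(y)\cdot C\beta L^{-(d+\alpha)m}\cdot\tau_m(x-z).
\]
The sum over $y$ contributes $\chi_{m-1}$ and the sum over $z$ contributes at most $\chi_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Summing Lemma \ref{lem:exit} over $x\in\Lambda_m$ and dividing by $\chi_{m-1}\chi_m$ gives
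\[
\frac1{\chi_{m-1}}-\frac1{\chi_m}\leq C\beta L^{-\alpha m}.
\]
Recall that $\beta_c<\infty$ and take $\beta>\beta_c$, so that $\chi_m\to\infty$. Summing over $m>n$ gives $1/\chi_n\leq\beta L^{-\alpha n}/b$. Letting $\beta\downarrow\beta_c$ proves the second claim, and the first is the case $n=0$.
\end{proof}

\subsection{Bounds on the two-point function}

It remains to substitute the two propositions back into Lemmas \ref{lem:join} and \ref{lem:exit}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=\beta_c$. By Propositions \ref{prop:upper} and \ref{prop:lower},
\[
b\leq\beta_c\leq B\qquad\text{and}\qquad bL^{\alpha m}\leq\beta_c\chi_m\leq BL^{\alpha m}\quad\text{for all }m\geq0.
\]
Let $x\in\Lambda_n\setminus\Lambda_{n-1}$, so that $\|x\|=L^n$ and $\tau_{n-1}(x)=0$. Since $\chi_{m-1}\leq\chi_m$, Lemma \ref{lem:exit} gives
\[
\P_{\beta_c}(0\leftrightarrow x)=\sum_{m\geq n}\bigl(\tau_m(x)-\tau_{m-1}(x)\bigr)\leq\frac{CB^2}{\beta_c}\sum_{m\geq n}L^{-(d-\alpha)m}\leq\frac{CB^2}{b\,(1-L^{-(d-\alpha)})}\,\|x\|^{-d+\alpha}.
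\]
In the other direction, Lemma \ref{lem:join} applied to the scales $n-1$ and $n$ gives
\[
\tau_n(x)\geq\frac b{4\beta_c}\min\bigl\{cbL^{-d-\alpha},1\bigr\}\,L^{-(d-\alpha)(n-1)}\geq\frac b{4B}\min\bigl\{cbL^{-d-\alpha},1\bigr\}\,\|x\|^{-d+\alpha}.
\]
Both constants depend only on $d$, $L$, $\alpha$, $c$ and $C$.
\end{proof}

\subsection{Doing without sharpness}\label{sec:nosharp}

The proof of the theorem is complete. We finish by showing that it can be made to depend on no percolation theorem other than the BK inequality. Sharpness was used only to conclude that \eqref{eq:large} implies $\beta\geq\beta_c$. When $k$ is large, the growth in \eqref{eq:growth} is fast enough to build an infinite cluster directly, by the standard device of linking large clusters in successive annuli.

Put $\eps=(d-\alpha)/7$, choose $k$ so that $L^{\eps k}\geq8$, and define $B$ using this $k$. Suppose that \eqref{eq:large} holds for some $\beta$ and $n$. Iterating the first inequality of \eqref{eq:growth} gives $\chi_{n+jk}\geq L^{(d-\eps)jk}$ for all $j\geq0$. Since $\chi_r$ is increasing in $r$, there is $\delta>0$ such that $\chi_r\geq2\delta L^{(d-\eps)r}$ for all $r\geq0$. As $|K_r|\leq L^{dr}$, it follows that
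\[
\P_\beta\bigl(|K_r|\geq\delta L^{(d-\eps)r}\bigr)\geq\delta L^{-\eps r}.
\]
Let $D_m$ be a largest cluster of the configuration restricted to the annulus $\Lambda_{m+1}\setminus\Lambda_m$, and let $r=\lfloor(1-2\eps/d)m\rfloor$. The annulus contains at least $L^{2\eps m}$ cosets of $\Lambda_r$, and the configurations inside them are independent. Hence
\[
|D_m|\geq\delta L^{(d-\eps)r}\geq\delta L^{-d}L^{(d-3\eps)m}
\]
except with probability at most $\exp(-\delta L^{\eps m})$. By Borel--Cantelli, this bound almost surely holds for all large $m$.

Now condition on the configuration inside every annulus. The probability that no open edge joins $D_m$ to $D_{m+1}$ is at most
\[
\exp\bigl(-c\beta L^{-(d+\alpha)(m+2)}|D_m||D_{m+1}|\bigr).
\]
This is almost surely summable in $m$, because $2(d-3\eps)-(d+\alpha)=\eps>0$. By Borel--Cantelli again, all but finitely many of the sets $D_m$ lie in a single cluster. This cluster is infinite, so $\beta\geq\beta_c$, as required.

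\end{document}
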